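# Constructive Real Games: One Round Is Decidable, Two Are Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proofs in constructive differential game logic (CdGL) yield computable winning strategies. They rest on constructive real arithmetic, whose decidability was left open. We locate the boundary of decidability for finite games over the reals. Unless Angel chooses a real number between two real moves of Demon and then chooses again, the existence of a computable winning strategy reduces in polynomial time to classical real arithmetic. It then coincides with constructive provability from Markov's principle. Beyond this boundary, every notion of validity between the laws of lattice-ordered rings and continuous winnability is undecidable. Two-round games whose goal is a single polynomial equation are even universal: their winning regions are exactly the $\Sigma^1_1$ sets, and the existence of a computable winning strategy is $\Sigma^0_3$-complete.

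## 1 Introduction

A game over the real numbers can be won in two senses. In the classical sense, the winner's moves are arbitrary functions of the earlier moves. If the game has finitely many turns and polynomial rules, then Tarski's algorithm [25] decides who wins. In the constructive sense, the moves must be computed from approximations to the earlier moves, as a controller computes its output from sensor readings.

Bohrer and Platzer's logic CdGL [4] is built for the second sense. It reduces the synthesis of controllers for hybrid games to proof, and it reduces proof to constructive first-order real arithmetic. They record the decidability of this arithmetic as an open problem, and they leave its proofs to the user. Two questions therefore remain for the whole approach. Which games can be solved automatically? Does every computably winnable game have a proof?

We answer both questions for finite games, according to the order in which the players move. The answers come from a phenomenon without a classical counterpart: *constructivity turns perfect information into imperfect information*. If Demon plays two tiny numbers $X$ and $r$, their ratio is visible only at high precision. Angel must begin to print her later answers before she can see it. Demon can exploit this to test that her answers form a single function, so two rounds of first-order play simulate a quantifier over functions. We show that the order of moves needed for this trick is the only source of undecidability.

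**Contributions.** We call a game *tame* if Angel never chooses a real number between two real moves of Demon and then chooses again. Tame games include all one-round games. They also include games with any number of rounds in which Angel only switches among finitely many modes before her last turn.

1. Tame games are decidable, their strategies can be synthesized, and Bishop's analysis with Markov's principle is complete for them (Theorem 11).
2. Each of the two move patterns that tameness forbids is undecidable, for provability and for winnability alike (Theorem 13). This gives a negative answer to the problem in [4], already for prenex sentences $\forall\forall\exists^*\forall\exists$.
3. Every effectively closed search problem is equivalent to winning a two-round game whose goal is one polynomial equation (Theorem 15). Hence no sound effective calculus is complete for these games, although they contain neither loops nor differential equations.

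## 2 Related Work

Our results touch intuitionistic algebra, selection theory, and synthesis.

**Intuitionistic Real Algebra.** Scott [22] decided the universal theory of order in his topological model. Scowcroft decided certain $\forall\exists$ sentences in that model [23] and proved a transfer theorem between classical and constructive validity for sentences of this shape [24]. The $\forall\exists$ case of our procedure should be regarded as a variant of his work. We extend it to hypotheses between Angel's moves and to arbitrarily many discrete rounds, and we show that the extension is maximal.

Undecidability of the *unrestricted* first-order language is known in related settings. Gabbay [12] proved it for intuitionistic theories of real closed fields. Erdélyi-Szabó [9,10], building on Cherlin [6], defined the natural numbers in topological models and from a strengthened Kripke schema. He also showed that the linear part of Scott's model is decidable [8]. Our definition of the natural numbers is prenex, has a conjunction of inequalities as its matrix, and needs no intuitionistic axiom. It also applies to the choice-free setting of Lombardi and Mahboubi [16].

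**Selections.** Continuous realizability of a single relation was studied by Brattka and Hertling [5] and by Pauly and Ziegler [19]. Our synthesis step is an effective form of Michael's zero-dimensional selection argument [18]. Our refinement adapts Glaeser refinement, as used by Fefferman and Kollár [11]. Its termination reflects the generic continuity of semialgebraic set-valued maps [7]. The lower bounds simulate Henkin quantifiers [14] and use Richardson's device [20] for passing from integer to real variables.

**Synthesis.** Numerical perturbation [13] and robustness [1] give decidability or completeness results by disregarding boundary cases. We treat the exact problem. Winter and Zimmermann [28] decide the existence of computable Skolem functions for HyperLTL with *any* quantifier prefix. The corresponding statement for polynomial arithmetic fails at the second round.

## 3 Constructive Real Games

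Throughout, Angel is the player whose strategy we seek. Demon is her opponent, and he need not play computably.

### 3.1 Syntax

Terms are built from real variables and rational constants by $+,-,\cdot,\min,\max$. We write $|f|$ for $\max(f,-f)$, $\bot$ for $1\le0$, and $\neg\rho$ for $\rho\to\bot$.

**Definition 1 (Game formulas).** A formula is *negative* if it is built from comparisons $f\le g$, $f<g$, $f=g$ by $\land,\to,\forall$. With $\rho$ ranging over negative formulas, the *game formulas* are
$$\phi ::= \rho \mid \phi\land\phi \mid \phi\lor\phi \mid \rho\to\phi \mid \forall x\,\phi \mid \exists x\,\phi .$$

The only restriction is that hypotheses contain no $\lor$ or $\exists$. Every classical formula has a negative equivalent, so hypotheses and goals can be arbitrary semialgebraic conditions over $\mathbb Q$.

We view a game formula as a tree with distinct bound variables. The formula $\rho\to\phi$ is a node with *guard* $\rho$ and one child $\phi$. The other maximal negative subformulas are *leaves*. The nodes $\exists$ and $\lor$ are Angel's *choices*.

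Every game formula is a CdGL formula. Conversely, take a loop-free CdGL game with the terms above, negative tests and domain constraints, and differential equations with polynomial solutions. Its modalities unfold to game formulas by the semantic clauses of [4]:

| Construct | Played by Angel | Played by Demon |
|---|---|---|
| $x:=*$, or the duration of an ODE | $\exists$ | $\forall$ |
| $\alpha\cup\beta$ | $\lor$ | $\land$ |
| a test or domain constraint | $\land$ | guard |

**Definition 2 (Tameness).** A game formula is *tame* if no branch passes through a $\forall$, an $\exists$, a $\forall$, and a choice, in this order. Other nodes may lie between these four.

The forbidden patterns are thus $\forall\exists\forall\exists$ and $\forall\exists\forall\lor$. Quantifiers inside guards and leaves do not count.

### 3.2 Example Game

Our example has two rounds and six variables. Let $s$ abbreviate $r^2$, and define
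$$\mathsf{Nat}(z)\;\equiv\;\forall r\,\forall X\;\exists T\,\exists T'\;\forall u\;\exists v\;\big((1)\land(2)\land(3)\big),$$
where

$$\min(T',|X|)\le T, \tag{1}$$
$$|T-sv|\le|X-su|\;\land\;|T'-sv|\le|X-s-su|, \tag{2}$$
$$\max(0,-u)\le v\le|u-z|. \tag{3}$$

Think of Angel as holding a function $h$. Demon asks about the point $\theta=X/s$, and Angel promises the scaled values $T=s\,h(\theta)$ and $T'=s\,h(\theta-1)$. Demon then inspects one point $u$, and Angel reveals $v=h(u)$. Condition (2) holds her to her promises. Condition (3) says that $z$ is a zero of $h$ and that no zero is negative. Condition (1) says that every zero other than $0$ has another zero one unit to its left.

**Example 3 (Counting).** *Classically, $\mathsf{Nat}(z)$ is true for every $z\ge1$. Angel has a continuous winning strategy if and only if $z\in\mathbb N$.*

A classical Angel picks $h$ after seeing $\theta$. A constructive Angel must use one $h$ for all $\theta$, because all of Demon's questions look alike as $r\to0$. The proof is in Appendix A.

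## 4 Type-2 Semantics

We list the background results we use, then define strategies.

### 4.1 Assumptions

Our metatheory is classical. We refer to three object theories.

- $\mathsf{BISH}$ is intuitionistic elementary analysis with dependent choice [26], with Bishop's real numbers [2].
- $\mathsf{BISH+MP}$ adds Markov's principle: $\neg\neg\exists n\,A(n)\to\exists n\,A(n)$ for decidable $A$.
- $\mathsf{FR}$ is a weak intuitionistic first-order theory. Its axioms are the identities in $0,1,+,-,\cdot,\min,\max$ that hold in all totally ordered commutative rings, together with $c<e\to c\le v\lor v\le e$. Here $f\le g$ means $\min(f,g)=f$. Bishop's reals satisfy these axioms.

We use three standard facts.

**(T)** First-order formulas over $\mathbb R$ have computable quantifier-free equivalents, and the real algebraic numbers form an elementary substructure [25]. $\mathsf{BISH}$ proves the double-negation translation of the axioms of real closed fields, hence of every true first-order sentence.

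**(F)** If $S$ is nonempty and semialgebraic, then its frontier $\partial S=\overline S\setminus S$ has smaller dimension than $S$ [3, Prop. 2.8.13].

**(M)** Every recursively enumerable relation on $\mathbb N$ is Diophantine, effectively in its index. In particular, solvability of polynomial equations in $\mathbb N$ is undecidable [17].

### 4.2 Strategies

A *name* of $x\in\mathbb R$ is a sequence of rationals with $|q_k-x|<2^{-k}$. Tuples are named componentwise. If $\sigma$ is a finite prefix of a name, then the points having a name that starts with $\sigma$ form an open set $U_\sigma$. A name of a point of $U_\sigma$ remains a name when its first entries are overwritten by $\sigma$.

**Definition 4 (Strategies).** A *strategy* assigns to each choice a Type-2 machine [27] with an oracle. The machine reads names of the $\forall$-variables above the choice. It prints a name at $\exists$ and a side at $\lor$.

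Play descends from the root. Demon picks a name at $\forall$ and a side at $\land$. Angel wins at a false guard or a true leaf. She loses at a false leaf, or if her machine fails to print a move.

A sentence is *winnable* if some strategy wins every play. It is *computably winnable* if some strategy with a computable oracle does. The *winning region* of $\phi(\bar z)$ is the set of real values $\bar z$ at which it is winnable.

Machines with oracles compute exactly the continuous operations on names. Computable strategies are the Type-2 strategies that CdGL proofs are meant to denote. They are also what Kleene's function realizability provides:

**(K)** Every game sentence provable in $\mathsf{BISH+MP}$ is computably winnable.

Indeed, every theorem has a recursive realizer [15,26]. A negative formula is realizable exactly when it is true, and then a realizer can be computed from names of its variables. Supplying these realizers at guards turns a realizer of the sentence into a strategy.

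A formula is in *normal form* if it has no $\lor$ and all its leaves are $\bot$. To reach normal form, replace $\phi\lor\psi$ by
$$\exists b\,\big(b^2=b\land(b=0\to\phi)\land(b=1\to\psi)\big),$$
and then replace each leaf $\rho$ by the guard $\neg\rho$ above the leaf $\bot$. Both steps are equivalences in $\mathsf{BISH+MP}$, and strategies translate computably in both directions.

A machine behind a false guard need not print a complete name, so we need partial values. Intersect the intervals $[q_k-2^{-k},q_k+2^{-k}]$ that a machine prints, for as long as the intersection stays nonempty. The result is a *partial value*: either $\mathbb R$ or a nonempty compact interval.

**Definition 5 (Tables).** Let $\phi$ be in normal form, with $\exists$-variables $y_1,\dots,y_m$. A *table* is a tuple $I=(I_1,\dots,I_m)$ of partial values. Given values for the other variables, $I$ *wins* if $W(\phi)$ is true, where
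$$W(\bot)=\bot,\qquad W(\phi\land\psi)=W(\phi)\land W(\psi),\qquad W(\rho\to\phi)=\rho\to W(\phi),$$
$$W(\forall u\,\phi)=W(\phi),\qquad W(\exists y_j\,\phi)=\exists y_j\,\big(I_j=\{y_j\}\land W(\phi)\big).$$

A winning strategy always prints a winning table. Conversely, machines that always print a winning table yield a winning strategy, since a name can be computed from nested rational intervals that shrink to a point.

## 5 Decision Procedure

We translate each tame formula $\phi$ into a classical formula $\phi^{\mathrm c}$. The free variables and the $\exists$-variables that lie below no $\forall$ are *parameters*. At a given node, let $x$ be the tuple of the $n$ $\forall$-variables above it, and let $P\subseteq\mathbb R^n$ be the set defined by the guards above it. We write $\operatorname{int}_P$ for interior relative to $P$, with the parameters held fixed.

A *block* is a subformula that starts at the first $\exists$ below some $\forall$ on a branch. By tameness, a block has no $\forall$ node. We put each block into normal form.

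A *box* is a product of sets, each of which is $\mathbb R$ or a bounded open interval. For a set $G$ of pairs $(x,I)$ and a box $B$, put
$$G[B]=\{x : (x,I)\in G\text{ for some table }I\subseteq B\}.$$
Call $G$ *persistent* if every $G[B]$ is open in $P$. Persistence means that any finite commitment Angel makes at $x$ can still be honored near $x$.

**Definition 6 (Refinement).** For a block, let
$$G_0=\{(x,I): x\in P\text{ and }I\text{ wins at }x\},$$
$$G_{k+1}=\{(x,I)\in G_0 : x\in\operatorname{int}_P G_k[B]\text{ for every box }B\supseteq I\}.$$

**Definition 7 (Translation).** The *local winning region* $L_P(\phi)\subseteq P$ is given by
$$
\begin{aligned}
L_P(\rho)&=\operatorname{int}_P(P\cap\rho),\\
L_P(\phi\land\psi)&=L_P(\phi)\cap L_P(\psi),\\
L_P(\phi\lor\psi)&=L_P(\phi)\cup L_P(\psi),\\
L_P(\rho\to\phi)&=\operatorname{int}_P\big((P\setminus\rho)\cup L_{P\cap\rho}(\phi)\big),\\
L_P(\forall u\,\phi)&=\operatorname{int}_P\{x\in P:(x,u)\in L_{P\times\mathbb R}(\phi)\text{ for all }u\},\\
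L_P(\exists z\,\phi)&=\textstyle\bigcup_{z\in\mathbb R}L_P(\phi)&&\text{if }n=0,\\
L_P(\exists y\,\phi)&=G_n[\mathbb R^m]&&\text{if }n\ge1.
\end{aligned}
$$
At the root, $P=\mathbb R^0$ is a point. The formula $\phi^{\mathrm c}$ says that this point lies in $L_P(\phi)$.

Tables and boxes are coded by finitely many reals, so all these sets are first-order definable. Each clause mentions each recursive call once, and $G_{k+1}$ mentions $G_k$ once. Hence $\phi^{\mathrm c}$ is computable in polynomial time.

For instance, the translation rejects $\forall x\,(x\le0\lor x\ge0)$, because the two interiors miss $0$. It accepts $\forall a\,\exists y\;y^3-3y=a$. Here refinement discards the double roots, and a simple root remains for every $a$.

## 6 Theory: Soundness and Completeness

Three lemmas show that the translation is exact. Their full proofs are in Appendix B.

**Lemma 8 (Stabilization).** *For a block below $n$ universal quantifiers, $G_n$ is the largest persistent subset of $G_0$.*

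**Lemma 9 (Necessity).** *Let $U\subseteq\mathbb R^n$ be open. If one strategy wins $\phi$ from all names of points of $U\cap P$, then $U\cap P\subseteq L_P(\phi)$.*

**Lemma 10 (Sufficiency).** *For real algebraic parameters, $\mathsf{BISH+MP}$ proves $\forall x\,(x\in L_P(\phi)\to\phi)$, where the hypothesis is read through the double-negation translation. For arbitrary real parameters, one strategy wins $\phi$ on all of $L_P(\phi)$.*

**Theorem 11 (Decidability).** *For a tame sentence $\phi$, the following are equivalent:*

1. *$\mathsf{BISH+MP}$ proves $\phi$;*
2. *$\phi$ is computably winnable;*
3. *$\phi$ is winnable;*
4. *$\phi^{\mathrm c}$ is true in $\mathbb R$.*

*These conditions are decidable, and when they hold, a proof and a strategy can be computed from $\phi$. The winning region of a tame formula $\phi(\bar z)$ is the semialgebraic set defined by $\phi^{\mathrm c}(\bar z)$.*

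*Proof.* Fact (K) gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Lemma 9 at the root gives $3\Rightarrow4$. Lemma 10 and (T) give $4\Rightarrow1$. Condition 4 is decidable by (T). A proof can then be found by search, and a strategy can be extracted from it. The last claim is Lemmas 9 and 10 with real parameters. ∎

Markov's principle cannot be omitted. It is equivalent over $\mathsf{BISH}$ to the tame, winnable sentence $\forall x\,(\neg\,x\le0\to x>0)$. So it is exactly what Bishop's analysis lacks for completeness on tame sentences.

**Corollary 12 (Synthesis).** *Consider loop-free hybrid games as in Section 3.1, with negative pre- and postconditions. Computable winnability is decidable, and strategies can be synthesized, whenever all of Angel's choices before her last turn are discrete.*

*Proof.* The universal closure of the unfolded formula is tame. ∎

This covers the usual inductive step $J\to\langle\mathsf{ctrl};\mathsf{plant}\rangle J$ for a negative invariant $J$, where Angel picks real control values and Demon runs the plant. It also covers switching control over any fixed number of cycles.

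## 7 Theory: Undecidability and Universality

We now show that tameness cannot be relaxed. Full proofs are again in Appendix B.

**Theorem 13 (Undecidability).** *Let $\mathcal T$ be any set of sentences that contains the theorems of $\mathsf{FR}$ and whose game sentences are all winnable. Membership in $\mathcal T$ is undecidable for each of the following classes:*

1. *sentences $\forall r\,\forall X\,\exists\bar y\,\forall u\,\exists v\;M$, where $M$ is a conjunction of weak inequalities;*
2. *game sentences whose branches follow an initial part of the pattern $\forall^*\exists^*\forall^*\lor$.*

*Proof sketch.* Example 3 lets Angel certify that the coordinates of a root of a polynomial are natural numbers, which reduces Hilbert's tenth problem to class 1. For class 2, her last real move is replaced by an approximate comparison. ∎

The theorem applies to winnability, to computable winnability, and to provability in Bishop's analysis with or without choice or Markov's principle. It applies to the type theory of CdGL as long as its proofs denote Type-2 strategies, as intended in [4]. Together with Theorem 11, it makes the tame formulas the largest decidable class defined by patterns of quantifier blocks and disjunctions.

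To measure how much two rounds can express, we start from an upper bound for all games. A set is *effectively closed* if its complement is a recursively enumerable union of basic open sets. The (lightface) $\Sigma^1_1$ subsets of $\mathbb R^d$ are the projections of effectively closed subsets of $\mathbb R^d\times\mathbb N^{\mathbb N}$. Write $C_z=\{g:(z,g)\in C\}$.

**Lemma 14 (Upper bound).** *From a game formula $\phi(z)$ with $z\in\mathbb R^d$, one can compute an effectively closed $C\subseteq\mathbb R^d\times\mathbb N^{\mathbb N}$ such that, given a name of $z$, winning strategies for $\phi(z)$ and members of $C_z$ are uniformly computable from each other.*

A *two-round equation* is a formula $\forall\bar x\,\exists\bar y\,\forall u\,\exists\bar v\;\,p(z,\bar x,\bar y,u,\bar v)=0$, where $p$ is an integer polynomial.

**Theorem 15 (Universality).** *From an effectively closed $C\subseteq\mathbb R^d\times\mathbb N^{\mathbb N}$, one can compute a two-round equation $\phi(z)$ such that, given a name of $z$, winning strategies for $\phi(z)$ and members of $C_z$ are uniformly computable from each other.*

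*Proof sketch.* As in Example 3, Angel is forced to commit to functions. One of them vanishes on $\mathbb N$, and the other lists the prefixes of some $g$. A polynomial inequality obtained from (M) checks that $g\in C_z$. ∎

**Corollary 16.**

1. *For game sentences, and already for two-round equations, computable winnability is $\Sigma^0_3$-complete and winnability is $\Sigma^1_1$-complete.*
2. *No recursively enumerable calculus proves exactly the computably winnable two-round equations.*
3. *The winning regions of game formulas, and already those of two-round equations, are exactly the $\Sigma^1_1$ subsets of $\mathbb R^d$.*
4. *Every game sentence, with any number of rounds, can be transformed into a two-round equation so that winning strategies translate computably in both directions.*

*Proof.* Lemma 14 gives the upper bounds in 1 and 3. Theorem 15 gives the lower bound in 3, and the two results together give 4.

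For the lower bounds in 1, take $d=0$. Having an infinite path is $\Sigma^1_1$-complete for computable trees, and $\{e:W_e\text{ is computable}\}$ is $\Sigma^0_3$-complete [21]. Define $g_e(n)=t+1$ if $n$ enters $W_e$ at step $t$, and $g_e(n)=0$ if $n\notin W_e$. The set $\{g_e\}$ is effectively closed, uniformly in $e$, and $g_e$ is computable exactly when $W_e$ is. Finally, 2 follows from 1. ∎

Part 3 is an analogue of the Davis–Putnam–Robinson–Matiyasevich theorem. Over the constructive reals, one polynomial equation behind four quantifier blocks defines every effectively analytic set.

## 8 Conclusion and Future Work

We classified finite constructive games over the reals by their order of moves. Tame games reduce to Tarski's arithmetic and have a complete proof system. Both patterns beyond them are undecidable, and two rounds already express everything that finitely many rounds can. For CdGL, this gives a decision procedure for single control cycles, and it shows that incompleteness arises before any loop or differential equation is used.

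Our decision procedure does not cover formulas with choices inside hypotheses, and it does not decide provability without Markov's principle. Our lower bounds use multiplication to hide information, so they leave linear games untouched. Each of these cases deserves its own classification.

## A Example Proof

### A.1 Natural Numbers Are Winning

For $N\in\mathbb N$, let Angel play the terms
$$T=\min_{0\le j\le N}|X-js|,\qquad T'=\min_{0\le j\le N}|X-s-js|,\qquad v=\min_{0\le j\le N}|u-j|. \tag{4}$$
We check the conditions in any totally ordered commutative ring.

- Condition (1) holds because $\min(T',|X|)=\min_{0\le j\le N+1}|X-js|\le T$.
- Since $s\ge0$, we have $sv=\min_j|su-js|$. So (2) follows from the triangle inequality.
- Condition (3) holds for every $z\in\{0,\dots,N\}$, because $|u-j|\ge\max(0,-u)$ for $j\ge0$.

These inequalities are therefore axioms of $\mathsf{FR}$. Hence $\mathsf{FR}$ proves $\mathsf{Nat}(N)$, and (4) is a computable winning strategy.

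### A.2 Only Natural Numbers Are Winning

Suppose that a function $h:\mathbb R\to\mathbb R$ satisfies, for all $u$ and $\theta$,
$$\max(0,-u)\le h(u)\le|u-z|,\qquad \min(h(\theta-1),|\theta|)\le h(\theta). \tag{5}$$
Then $z\in\mathbb N$. Otherwise $z-k\ne0$ for all $k\in\mathbb N$. Starting from $h(z)=0$, induction gives $h(z-k)=0$ for all $k$. This contradicts $h(z-k)\ge k-z$ for large $k$.

Now take a winning strategy, and fix a name for each real $u$. Let $\mathbf 0$ be the constant zero name of $(r,X)=(0,0)$. Define $h(u)$ to be Angel's answer $v$ to $\mathbf 0$ and $u$. Condition (3) gives the first half of (5).

The *probe* at $\theta$ is the sequence of first moves $r=2^{-\ell}$, $X=s\theta$ for $\ell\to\infty$. We choose their names to start with ever more zeros, so that they converge to $\mathbf 0$. Let $v_\ell(u)$ be Angel's answer to the $\ell$th of these moves and $u$. Each output entry depends on finitely many input entries, so $v_\ell(u)\to h(u)$.

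Angel's moves $T_\ell,T'_\ell$ do not depend on $u$. Condition (2), used at $u=\theta$ and at $u=\theta-1$, gives
$$T_\ell/s=v_\ell(\theta),\qquad T'_\ell/s=v_\ell(\theta-1).$$
Dividing (1) by $s$ and passing to the limit gives the second half of (5). Thus $z\in\mathbb N$.

### A.3 Classical Truth

Let $z\ge1$. If $r=0$, play $T=T'=0$ and $v=\max(0,-u)$. Otherwise put $\theta=X/s$. Let $h$ be the distance to $[0,\infty)$ if $\theta\ge1$, and the distance to $\{0\}\cup[1,\infty)$ if $\theta<1$. In both cases $h$ is 1-Lipschitz and satisfies (5) for all $u$ and for this one $\theta$. So the moves $T=s\,h(\theta)$, $T'=s\,h(\theta-1)$, $v=h(u)$ win. ∎

## B Theory Proofs

### B.1 Preliminaries

By (T), a guard $\rho$ defines a finite union of sets $\{p=0,\,q_1>0,\dots,q_l>0\}$ with polynomials $p,q_i$. Replace each $q_i>0$ by $q_i\ge1/k$, and call the result $\rho^{(k)}$. The sets $\rho^{(k)}$ are closed, increase with $k$, and have union $\rho$. They constrain only the free variables of $\rho$.

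### B.2 Proofs for Tame Games

**Proof of Lemma 8.** The refinement step is monotone and $G_1\subseteq G_0$, so the sets $G_k$ decrease. By induction, each $G_k$ contains every persistent subset of $G_0$. If $G_{k+1}=G_k$, then $G_k$ is persistent by Definition 6. It remains to show $G_{n+1}=G_n$.

Put $E_{-1}=P$. For $k\ge0$, let $E_k$ be the semialgebraic set of those $x$ with $(x,I)\in G_k\setminus G_{k+1}$ for some $I$. We claim that
$$E_k\subseteq\bigcup_{B\text{ rational}}\partial\big(E_{k-1}\setminus G_k[B]\big). \tag{6}$$

Let $(x,I)\in G_k\setminus G_{k+1}$. There is a box $B\supseteq I$ with $x\notin\operatorname{int}_PG_k[B]$. Shrinking $B$ around $I$, we may take its endpoints rational. Then $x\in G_k[B]$, and $x$ is a limit of points $x'\in P\setminus G_k[B]$.

If $k=0$, these points lie in $E_{-1}$. If $k\ge1$, then $(x,I)\in G_k$ gives $x\in\operatorname{int}_PG_{k-1}[B]$. So the points $x'$ eventually lie in $G_{k-1}[B]\setminus G_k[B]$, which is contained in $E_{k-1}$. This proves (6).

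By (F), each set on the right of (6) is empty or has smaller dimension than $E_{k-1}$. By Baire's theorem, applied to a cell of top dimension, a nonempty semialgebraic set is not covered by countably many semialgebraic sets of smaller dimension. Hence $E_k$ is empty or $\dim E_k<\dim E_{k-1}$. Since $\dim E_{-1}\le n$, we get $E_n=\emptyset$. ∎

In particular, every $L_P(\phi)$ is open in $P$.

**Proof of Lemma 9.** We use induction on $\phi$, for all values of the parameters. Since $U\cap P$ is open in $P$, the interior operators in Definition 7 impose no extra condition on it.

*Leaves and conjunctions.* These cases are immediate.

*Case $\rho\to\phi$.* The strategy wins $\phi$ on $U\cap P\cap\rho$. So this set lies in $L_{P\cap\rho}(\phi)$, and the rest of $U\cap P$ lies in $P\setminus\rho$.

*Case $\forall u\,\phi$.* The strategy wins $\phi$ on $(U\times\mathbb R)\cap(P\times\mathbb R)$, and the induction hypothesis applies.

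*Case $\phi\lor\psi$.* Take a name of $x\in U\cap P$. Angel picks a side, say $\phi$, after reading a finite prefix $\sigma$. Overwriting input names by $\sigma$ gives a strategy that wins $\phi$ on $U\cap U_\sigma\cap P$. Hence $x\in L_P(\phi)$.

*Case $\exists z\,\phi$ with $n=0$.* Angel's move is a constant. Use it as the value of the parameter $z$.

*Case of a block.* For a name $\pi$ of $x\in U\cap P$, let $I(\pi)$ be the table that the strategy prints. Let $G\subseteq G_0$ be the set of all these pairs $(x,I(\pi))$.

Suppose $I(\pi)\subseteq B$ for a box $B$. By compactness, finitely many printed intervals already confine the table to $B$. They are printed after reading a finite prefix $\sigma$ of $\pi$. Thus $U\cap U_\sigma\cap P\subseteq G[B]$, and $G$ is persistent. Lemma 8 gives $G\subseteq G_n$, so $U\cap P\subseteq G_n[\mathbb R^m]$. ∎

**Proof of Lemma 10.** First let the parameters be algebraic. We reason in $\mathsf{BISH+MP}$, reading membership in definable sets through the double-negation translation. Three observations will be used.

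- By $\mathsf{MP}$, negative formulas are equivalent to their double negations and to their translations.
- When the goal is doubly negated, (T) lets us use any true first-order fact and make finitely many case distinctions.
- By (T), first-order conditions on rational numbers are decidable. For a rational box $U$, the statement $x\in U$ is semidecidable.

We use induction on $\phi$. The cases of leaves, conjunctions, guards, and $\forall$ follow directly from Definition 7 and the first observation.

*Case $\exists z\,\phi$ with $n=0$.* The hypothesis is a first-order sentence with algebraic parameters. If it is false, it is refutable. If it is true, it has an algebraic witness $z$, and we apply the induction hypothesis to that value.

*Case $\phi\lor\psi$.* Both $L_P(\phi)$ and $L_P(\psi)$ are open in $P$. So, under double negation, there is a rational box $U\ni x$ such that $U\cap P$ lies in one of them. By $\mathsf{MP}$ we find such a box and its side, and we apply the induction hypothesis.

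*Case of a block.* Let $G=G_n$, and assume $x\in G[\mathbb R^m]$. Consider rational boxes $U\subseteq\mathbb R^n$ and $B\subseteq\mathbb R^m$. Say that $(U,B)$ *$k$-excludes* a guard $\rho$ if the closure of $U\times B$ misses $\rho^{(k)}$. Call $(U,B)$ *$k$-good* if:

1. $U\cap P\subseteq G[B]$;
2. every leaf of the block lies below a $k$-excluded guard;
3. every node $\exists y_j$ lies below a $k$-excluded guard, or $B_j$ has length less than $1/k$.

This property is decidable.

*Claim.* If $B$ is rational and $x\in G[B]$, then for each $k\ge1$ there is a $k$-good pair $(U,B')$ with $x\in U$ and $B'\subseteq B$.

By $\mathsf{MP}$, it suffices to prove the claim under double negation. Take $I\subseteq B$ with $(x,I)\in G$. Descend through the block along all branches, stopping at the first false guard on each. Since $I$ wins, no leaf is reached, and $I_j$ is a single point at each node $\exists y_j$ that is reached.

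For these $j$, let $B'_j\subseteq B_j$ be a rational interval around that point, of length less than $1/k$. For the other $j$, put $B'_j=B_j$. Each guard $\rho$ at which we stopped mentions only $x$ and variables that were reached. Its closed subset $\rho^{(k)}$ misses their values. So these guards are all $k$-excluded once $U\ni x$ and the new intervals are small enough, which gives conditions 2 and 3. Finally, $x\in G[B']$ and $G$ is persistent, so shrinking $U$ gives condition 1. This proves the claim.

Start from $B^0=\mathbb R^m$. Condition 1 lets us iterate the claim. Dependent choice yields $k$-good pairs $(U^k,B^k)$ with $x\in U^k$ and $B^k\subseteq B^{k-1}$ for all $k\ge1$.

We now prove the block from its root downward. On arriving at a node, we may assume the guards above it. We also maintain that each variable $y_i$ above it has a value in $\bigcap_k\overline{B^k_i}$. Under double negation, these values and $x$ lie in $\rho^{(k)}$ for all those guards $\rho$ and all large $k$. For such $k$, none of these guards is $k$-excluded.

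At a leaf, this contradicts condition 2 and proves $\bot$. At a node $\exists y_j$, condition 3 and $\mathsf{MP}$ show that the lengths of the $B_j^k$ tend to zero. Their nested closures determine a real number $y_j$, which we take as the witness. This completes the induction.

The proof describes an algorithm in which each use of $\mathsf{MP}$ is a search. For arbitrary real parameters, allow arbitrary real witnesses in the case $n=0$. Run the same algorithm with an oracle for names of the parameters and for the signs of rational polynomials at them. By (T), this oracle decides all the conditions that the algorithm tests. ∎

### B.3 Proof of Theorem 13

Let $D(z_1,\dots,z_l)$ be an integer polynomial. For each class we build a sentence that $\mathsf{FR}$ proves if $D$ has a root in $\mathbb N^l$, and that is not winnable otherwise. The theorem then follows from (M).

*Class 1.* Let $(3_i)$ be condition (3) with $z_i$ in place of $z$. Take
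$$\forall r\,\forall X\;\exists\bar z\,\exists T\,\exists T'\;\forall u\,\exists v\;\Big(D(\bar z)^2\le0\land(1)\land(2)\land\bigwedge_i(3_i)\Big).$$
If $D$ has a natural root, use that root and the terms (4) with $N=\max_i z_i$. By Section A.1, this is a proof in $\mathsf{FR}$.

Conversely, given a winning strategy, let $\bar z$ be Angel's answer to $\mathbf 0$. It is a root of $D$. The argument of Section A.2 gives (5) for each $z_i$, so $\bar z\in\mathbb N^l$.

*Class 2.* Take
$$\forall r\,\forall X\;\exists\bar z\,\exists T\,\exists T'\;\Big(D(\bar z)^2\le0\land(1)\land\forall u\,\forall c\,\forall e\,(c<e\to A\lor A')\Big),$$
where
$$
\begin{aligned}
A&\;\equiv\; sc\le T+|X-su|\;\land\; sc\le T'+|X-s-su|\;\land\;\textstyle\bigwedge_i c\le|u-z_i|,\\
A'&\;\equiv\; T-|X-su|\le se\;\land\; T'-|X-s-su|\le se\;\land\;\max(0,-u)\le e.
\end{aligned}
$$
If $D$ has a natural root, use the terms (4) again. By (2) and (3), $c\le v$ implies $A$ and $v\le e$ implies $A'$. So $\mathsf{FR}$ proves the sentence.

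Conversely, take a winning strategy, and let $\bar z$ be Angel's answer to $\mathbf 0$. For a real $u$, consider two sequences: $T_\ell/s$ along the probe at $u$, and $T'_\ell/s$ along the probe at $u+1$. Let $V\subseteq[-\infty,\infty]$ be the nonempty set of their limit points. Put
$$\lambda=\inf\big(V\cup\{|u-z_i|:i\le l\}\big),\qquad\mu=\sup\big(V\cup\{\max(0,-u)\}\big).$$

Suppose $\lambda<\mu$, and choose rationals with $\lambda<c<e<\mu$. Angel answers the moves $\mathbf 0,u,c,e$ after reading finite prefixes. So she gives the same answer to $u,c,e$ at all late stages of both probes. If the answer is $A$, then $\lambda\ge c$. If it is $A'$, then $\mu\le e$. Both are contradictions, so $\mu\le\lambda$.

Hence both sequences converge to one real number $h(u)$, and $\max(0,-u)\le h(u)\le|u-z_i|$ for each $i$. Passing to the limit in (1) along the probe at $\theta$ gives the rest of (5). So $\bar z$ is a natural root of $D$. ∎

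### B.4 Proof of Lemma 14

Put $\phi$ into normal form. A *dyadic name* of $x$ is an integer sequence with $|a_k-2^kx|\le1$. Names and dyadic names are computable from each other, so we may assume that Demon plays dyadic names. The dyadic names of points of $[-k,k]$ form an effectively compact set.

Using universal machines, we let each $\alpha\in\mathbb N^{\mathbb N}$ code a strategy. Given dyadic names $\pi$ for all the $\forall$-variables $x$, it prints a table $I(\alpha,\pi)$. Let $S$ be the set of $(z,\alpha)$ such that this table wins for every $\pi$. By the remark after Definition 5, members of $S_z$ and winning strategies are computable from each other.

We claim that $(z,\alpha)\notin S$ if and only if there are $k\ge1$, a node $\nu$ that is a leaf or an $\exists$, names $\pi$ of some $x\in[-k,k]^n$, and a point $y\in[-k,k]^m$ such that:

1. $y_i\in I_i(\alpha,\pi)$ for every node $\exists y_i$ strictly above $\nu$;
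2. $(z,x,y)\in\rho^{(k)}$ for every guard $\rho$ above $\nu$;
3. if $\nu$ is $\exists y_j$, then $I_j(\alpha,\pi)$ has length at least $1/k$.

If a table does not win, then some play reaches a leaf, or reaches a node $\exists y_j$ at which $I_j$ is not a point. That node satisfies the conditions for large $k$.

Conversely, assume the conditions and descend toward $\nu$. As long as the partial values we meet are points, they equal the $y_i$, so the guards we meet are true. Either we reach a partial value that is not a point, or we reach $\nu$. In both cases the table does not win. This proves the claim.

The three conditions are effectively closed in $(z,\alpha,\pi,y)$. For fixed $k$, the pair $(\pi,y)$ ranges over an effectively compact set, and projection along such a set preserves effective closedness. Hence $S$ is $\Pi^0_2$.

Write $S=\bigcap_i\bigcup_jN_{ij}$, where the $N_{ij}$ are uniformly effectively closed. We can choose them so that, for each $i$, uniformly effectively open subsets of the $N_{ij}$ have the same union. Let
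$$C=\{(z,\langle\alpha,\gamma\rangle):(z,\alpha)\in N_{i,\gamma(i)}\text{ for all }i\}.$$
This set is effectively closed, and each of its members gives some $(z,\alpha)\in S$. Conversely, for $(z,\alpha)\in S$, a suitable $\gamma$ is found by search from $\alpha$ and a name of $z$. ∎

### B.5 Proof of Theorem 15

**Step 1: A condition on consecutive values.** Let $\sigma_1,\sigma_2,\dots$ list the finite sequences of natural numbers, computably and without repetition. The complement of $C$ is an enumerated union of sets $O\times[\tau]$, where $O$ is a rational box and $[\tau]$ is the set of extensions of a finite sequence $\tau$. Let $C^\sigma$ be the set of $z$ that avoid every such $O$ whose $\tau$ is a prefix of $\sigma$. Define
$$Z=\{(z,a,b):a\le0\text{ or }b\le0\}\;\cup\;\{(z,1/i,1/j):\sigma_i\subsetneq\sigma_j,\ z\in C^{\sigma_j}\}.$$
This set is effectively closed, since the points $(1/i,1/j)$ are isolated in the open quadrant.

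Call a sequence $(a_n)$ in $(0,1]$ *admissible* if $(z,a_n,a_{n+1})\in Z$ for all $n$. Each $g\in C_z$ computes an admissible sequence: put $a_n=1/i$, where $\sigma_i$ is the prefix of $g$ of length $n$. Conversely, in an admissible sequence every $1/a_n$ is an integer, and the union of the sequences $\sigma_{1/a_n}$ is a member of $C_z$. So it suffices to build a game whose winning strategies are equivalent to admissible sequences.

**Step 2: A polynomial for $Z$.** The complement of $Z$ is an enumerated union of rational balls
$$\{\xi:\|c\,\xi-\lambda+\lambda'\|^2<\varrho\},\qquad c,\varrho\in\mathbb N,\quad\lambda,\lambda'\in\mathbb N^{d+2}.$$
By (M), there is a polynomial $D$ such that $(c,\lambda,\lambda',\varrho)$ is enumerated exactly when $D(c,\lambda,\lambda',\varrho,\omega)=0$ for some natural tuple $\omega$. Write $\theta=(\theta_1,\dots,\theta_m)$ for all the arguments of $D$, and put
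$$Q(\xi,\theta)=\varrho D(\theta)^2+\|c\,\xi-\lambda+\lambda'\|^2-\varrho .$$
At a natural $\theta$ with $D(\theta)\ne0$, we have $Q\ge0$ automatically. Therefore
$$(z,a,b)\in Z\iff Q(z,a,b,\theta)\ge0\text{ for all }\theta\in\mathbb N^m. \tag{7}$$

Choose an integer polynomial $K(z,\theta)$ that bounds the absolute values of $Q$ and its first partial derivatives at all points $(z,a,b,\theta')$ with $a,b\in[0,1]$ and $\max_i|\theta'_i-\theta_i|\le1$. A large multiple of $(1+\|z\|^2+\|\theta\|^2)^{\deg Q}$ suffices, and it can be computed from $Q$.

**Step 3: Inequalities for two functions.** Angel will hold functions $f$ and $h$. For real numbers $\theta_0,\theta_1,\dots,\theta_m$, she will make *promises*
$$a=f(\theta_0),\qquad b=f(\theta_0+1),\qquad \eta_i=h(\theta_i)\ \ (0\le i\le m),\qquad\eta'=h(\theta_0+1).$$
Let $\Psi$ be the following system of polynomial inequalities:
$$a,b,\eta_0,\dots,\eta_m,\eta'\in[0,1],\qquad\eta'\le\eta_0,\qquad\eta_0^2\le\theta_0^2,$$
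$$Q(z,a,b,\theta)+2K(z,\theta)\,(\eta_0+\dots+\eta_m)\ge0 .$$

*Claim 1.* Suppose $f,h:\mathbb N\to\mathbb R$ satisfy $\Psi$ at all natural $\theta_0,\dots,\theta_m$, and $f$ has no zero. Then $(f(n))$ is admissible.

Indeed, $h\ge0$, $h(0)=0$, and $h(n+1)\le h(n)$, so $h$ vanishes. The last inequality of $\Psi$ and (7) then give the claim.

*Claim 2.* Let $(a_n)$ be admissible. Let $f$ interpolate it linearly, with $f=a_0$ on $(-\infty,0]$. Let $h=\min(1,\operatorname{dist}(\cdot,\mathbb N))$. Then $f$ and $h$ are 1-Lipschitz, $f>0$, and $\Psi$ holds at all real $\theta_0,\dots,\theta_m$.

Only the last inequality of $\Psi$ needs an argument. If some $\eta_i=1$, it follows from $|Q|\le K$. Otherwise there are $n_i\in\mathbb N$ with $|\theta_i-n_i|=\eta_i<1$. By (7),
$$Q(z,a_{n_0},a_{n_0+1},n_1,\dots,n_m)\ge0.$$
Moreover $|a-a_{n_0}|\le\eta_0$ and $|b-a_{n_0+1}|\le\eta_0$. The mean value theorem now gives
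$$Q(z,a,b,\theta)\ge-K(z,\theta)\,(2\eta_0+\eta_1+\dots+\eta_m),$$
which proves the claim.

**Step 4: The game.** Each promise $t$ concerns a function $F_t\in\{f,h\}$ at a point $\theta_i$ or $\theta_0+1$. Let $Y_t$ be $X_i$ or $X_0+r$, respectively.

Demon plays $r,X_0,\dots,X_m$. Angel plays one number $T_t$ for each promise $t$. Demon plays $u$, and Angel plays $v_f,v_h,w$. She wins if the following conditions hold.

- **(W1)** Each inequality of $\Psi$ holds after substituting $X_i/r$ for $\theta_i$ and $T_t/r$ for $t$, and multiplying by an even power of $r$ that exceeds its degree. The result is a polynomial inequality. It is trivial at $r=0$ and equivalent to the substituted inequality at $r\ne0$.
- **(W2)** $(T_t-r\,v_{F_t})^2\le(Y_t-ru)^2$ for each promise $t$.
- **(W3)** $v_f\,w=1$.

Write (W1) and (W2) as $q_1\ge0,\dots,q_l\ge0$. Add variables $w_1,\dots,w_l$ to Angel's last move, and put
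$$p=(v_fw-1)^2+\sum_{j}(q_j-w_j^2)^2 .$$
Square roots are computable, so the goal $p=0$ is equivalent to (W1)–(W3), and strategies translate computably given a name of $z$. This is our two-round equation.

**Step 5: From sequences to strategies.** Given an admissible sequence, take $f$ and $h$ from Claim 2. Angel plays
$$T_t=\begin{cases}r\,F_t(Y_t/r)&\text{if }r\ne0,\\0&\text{if }r=0,\end{cases}\qquad v_f=f(u),\quad v_h=h(u),\quad w=1/f(u).$$
The move $T_t$ is computable because $|T_t|\le|r|$: for any required precision, either $0$ is a good enough approximation or $r$ is found to be nonzero. Condition (W1) follows from Claim 2, (W2) from the Lipschitz property, and (W3) from $f>0$.

**Step 6: From strategies to sequences.** Take a winning strategy. For $u\in\mathbb N$, let $f(u)$ and $h(u)$ be Angel's answers $v_f$ and $v_h$ to the constant zero name of $(r,X_0,\dots,X_m)$ and the constant name of $u$. These values are computable from the strategy, and $f(u)\ne0$ by (W3).

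Fix $\theta_0,\dots,\theta_m\in\mathbb N$. Let Demon play $r=2^{-\ell}$ and $X_i=r\theta_i$, with names that converge to the zero name as $\ell\to\infty$. For each promise $t$, the point $u_t=Y_t/r$ is a natural number that does not depend on $\ell$.

By (W2), $T_t/r$ equals the answer $v_{F_t}$ that Angel would give if Demon continued with $u_t$. By continuity, this answer tends to $F_t(u_t)$. The numbers $T_t/r$ satisfy $\Psi$ by (W1), and $\Psi$ is a closed condition. So $f$ and $h$ satisfy $\Psi$ at $\theta_0,\dots,\theta_m$.

By Claim 1, the sequence $(f(n))$ is admissible. By Step 1, it computes a member of $C_z$. ∎
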